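\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb}

\allowdisplaybreaks[1]

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Gp}{\Gamma_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}{\left(\tfrac{p}{5}\right)}
\renewcommand*{\bar}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the quintic supercongruence]
{A short proof of the quintic supercongruence of Rodriguez-Villegas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodriguez-Villegas conjectured, and McCarthy proved, a congruence modulo $p^3$
between the truncated hypergeometric series attached to Schoen's quintic and the
$p$-th coefficient of a modular form of weight four. We give a short proof. The
expansions in harmonic sums or in derivatives of the $p$-adic gamma function used
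in earlier proofs are replaced by the residue theorem for one rational function
with simple poles.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $p$ be a prime and let $\Fp$ be the field of order $p$. Fourteen of the
supercongruences proposed by Rodriguez-Villegas in \cite{R} come from rigid
Calabi-Yau threefolds. Each compares a truncated ${}_4F_3$ series with a Fourier
coefficient of a modular form. This paper concerns the one belonging to the quintic
\begin{equation}\label{quintic}
x_1^5+x_2^5+x_3^5+x_4^5+x_5^5-5x_1x_2x_3x_4x_5=0.
\end{equation}

To state it, write $(a)_n:=a(a+1)\dotsm(a+n-1)$, with $(a)_0:=1$, and put
\begin{equation*}
F(p):={_4F_3}\Biggl[\begin{array}{cccc}
\frac15,&\frac25,&\frac35,&\frac45\\[3pt] &1,&1,&1\end{array}
\bigg|\;1\Biggr]_{p-1}
=\sum_{j=0}^{p-1}
\frac{(\frac15)_j(\frac25)_j(\frac35)_j(\frac45)_j}{j!^4}.
\end{equation*}
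With $q=e^{2\pi iz}$ and $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$, let
$f_k:=\eta(z)^{5-k}\,\eta(5z)^4\,\eta(25z)^{k-1}$. The relevant cusp form, of
weight four and level $25$, is
\begin{equation}\label{form}
\sum_{n\ge1}c(n)q^n:=f_1+5f_2+20f_3+25f_4+25f_5=q+q^2+7q^3+\dotsb.
\end{equation}

\begin{theorem}[McCarthy \cite{Mc3}]\label{thm_main}
For every prime $p\ne5$ we have $F(p)\equiv c(p)\pmod{p^3}$.
\end{theorem}

McCarthy's proof follows the plan of Ahlgren and Ono \cite{AO} and of Kilbourn
\cite{K}, in which both sides are compared with a character sum. The comparison
with $c(p)$ is a point count. The comparison with $F(p)$ is the harder step. It
is carried out in a separate paper \cite{Mc2} and uses identities for harmonic
sums \cite{Mc1}. Long, Tu, Yui and Zudilin \cite{LTYZ} later settled all fourteen
cases for $p>5$. They expand the summands to second order, using the first two
derivatives of the $p$-adic gamma function $\Gp$, and control the resulting error
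sums by means of rational functions with multiple poles (see also \cite{OSZ}).
Recently Chen \cite{Ch} found a different argument for the four cases with
parameters $(\frac1d,\frac1d,1-\frac1d,1-\frac1d)$. The quintic is not among these.

We keep the same plan. Like \cite{Mc3} and \cite{LTYZ}, we take the modularity of
the quintic as known, and we quote it in the form used in \cite{Mc3}. Let $\leg$
be the Legendre symbol, and set $\delta:=1$ if $p\equiv1\pmod5$ and $\delta:=0$
otherwise.

\begin{theorem}[Schoen \cite{S}; see {\cite[p.~32]{Me}}]\label{thm_Schoen}
Let $p\ge7$ be prime and let $N_p$ be the number of points of \eqref{quintic} in
$\mathbb{P}^4(\Fp)$. Then
\begin{equation*}
N_p=p^3+p^2+p+1+\delta\,(24p^2-100p)-c(p)-\leg p.
\end{equation*}
\end{theorem}

The character sum in question is
\begin{equation}\label{def_H}
H(p):=\frac1{1-p}\Biggl[1+\frac1p\sum_{\chi\ne\eps}
g(\chi)^5\,g(\bar\chi^5)\,\chi^5(-5)\Biggr],
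\end{equation}
where $\chi$ runs over the non-trivial characters of $\Fp^*$ and $g(\chi)$ is the
Gauss sum. For $p\geq 7$, Theorem \ref{thm_main} follows from the next two results.

\begin{theorem}\label{thm_count}
If $p\ge7$ is prime, then $H(p)=c(p)+\leg p$.
\end{theorem}

\begin{theorem}\label{thm_cong}
If $p\ge7$ is prime, then $H(p)\equiv F(p)+\leg p\pmod{p^3}$.
\end{theorem}

In different notation these are \cite[Thm.~1.4]{Mc3} and the case $d=5$ of
\cite[Thm.~2.7]{Mc2}. We prove both, using only Theorem \ref{thm_Schoen} and
classical formulas for Gauss sums and $\Gp$.

The main simplification lies in the proof of Theorem \ref{thm_cong}. We write down
a function $U$ on the $p$-adic integers such that
\begin{equation}\label{two_sums}
F(p)=\sum_{j=0}^{p-1}U(j)
\qquad\text{and}\qquad
H(p)\equiv\frac1{1-p}\sum_{j=0}^{p-1}U\Bigl(\frac j{1-p}\Bigr)\pmod{p^3}.
\end{equation}
Rather than expand the second sum about the first, we place simple poles at both
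sets of points. Let $D(x):=x(x-1)\dotsm(x-p+1)$. For a suitable monic polynomial
$P$ of degree $2p-2$, the difference $H(p)-F(p)$ is congruent modulo $p^3$ to
$\leg$ times the sum of the residues of
\begin{equation}\label{def_R}
R(x):=\frac{p\,x\,P(x)}{D(x)\,D((1-p)x)}.
\end{equation}
That sum can be read off from the leading coefficients. No harmonic sums or
derivatives of $\Gp$ occur, and the range of summation is never split according to
the power of $p$ dividing the summand. The use of residues, and of a product of
rising factorials as numerator, is taken from \cite{LTYZ}. To our knowledge the
separation of the poles in \eqref{def_R} is new.

Our proof of Theorem \ref{thm_count} condenses the Gauss sum computations of
Koblitz \cite{Ko} and McCarthy \cite{Mc3}. One formula serves for all $p\ge7$, and
sorting tuples of characters by their repeated entries (compare \cite{Mc4}) removes
the need to list them.

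Section 2 collects the classical formulas and proves three short lemmas. Theorems
\ref{thm_count}, \ref{thm_cong} and \ref{thm_main} are proved in Section 3.

\section{Preliminaries}

Until the proof of Theorem \ref{thm_main} we assume that $p\ge7$. We write $\Zp$
for the ring of $p$-adic integers.

\subsection{Gauss Sums}
A reference for the formulas recalled here is \cite{BEW}. Characters of $\Fp^*$
take their values in $\Zp^*$. All of them, the trivial character $\eps$ included,
are given the value $0$ at $0$. Fix a primitive $p$-th root of unity
$\zeta\in\bar{\mathbb{Q}_p}$, and put $\theta(u):=\zeta^u$ and
$g(\chi):=\sum_{u\in\Fp}\chi(u)\theta(u)$. Then $g(\eps)=-1$,
\begin{equation}\label{inversion}
\theta(u)=\frac1{p-1}\sum_\chi g(\bar\chi)\chi(u)\qquad(u\in\Fp^*),
\end{equation}
and
\begin{equation}\label{norm}
g(\chi)g(\bar\chi)=\chi(-1)\,p\qquad(\chi\ne\eps).
\end{equation}
Let $\Psi$ be the group of characters $\psi$ with $\psi^5=\eps$. Each of these
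satisfies $\psi(-1)=1$. If $p\not\equiv1\pmod5$, then $\Psi$ is trivial. If
$p\equiv1\pmod5$, then $\Psi$ has order $5$, and the Hasse-Davenport product formula
\cite[Thm.~11.3.5]{BEW} together with \eqref{norm} gives, for every character $\rho$,
\begin{equation}\label{HD}
\prod_{\psi\in\Psi}g(\bar{\rho\psi})=p^2\,g(\bar\rho^5)\,\rho^5(5).
\end{equation}

The following special case of Helversen-Pasotto's identity \cite{HP} also appears
in \cite{Mc3}. We include a direct proof.

\begin{lemma}\label{lem_four}
Suppose that $A_1,A_2,B_1,B_2\in\Psi$ satisfy $A_1A_2=B_1B_2$ and
$A_1\notin\{B_1,B_2\}$. Then
\begin{equation*}
\sum_\rho g(\rho A_1)\,g(\rho A_2)\,g(\bar{\rho B_1})\,g(\bar{\rho B_2})=-p(p-1).
\end{equation*}
\end{lemma}

\begin{proof}
Expand the Gauss sums in variables $u_1,u_2,v_1,v_2\in\Fp^*$. The sum over $\rho$
forces $u_1u_2=v_1v_2$, so we may put $u_1=tv_1$ and $v_2=tu_2$. With
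$\kappa:=A_1\bar{B_1}=\bar{A_2}B_2\ne\eps$, the left side becomes
\begin{equation*}
(p-1)\sum_{t\in\Fp^*}A_1\bar{B_2}(t)
\sum_{v_1}\kappa(v_1)\theta((1+t)v_1)\sum_{u_2}\bar\kappa(u_2)\theta((1+t)u_2).
\end{equation*}
The product of the two inner sums is $0$ if $t=-1$ and is
$g(\kappa)g(\bar\kappa)=p$ otherwise. Since $A_1\ne B_2$, we have
$\sum_{t\ne0,-1}A_1\bar{B_2}(t)=-1$.
\end{proof}

\subsection{$p$-adic preliminaries}
Morita's gamma function (see \cite[\S11.6]{Co}) is the continuous map
$\Gp:\Zp\to\Zp^*$ with $\Gp(0)=1$ and
\begin{equation}\label{shift}
\Gp(z+n)=(-1)^n\,\Gp(z)\prod_{\substack{0\le i<n\\ z+i\in\Zp^*}}(z+i)
\qquad(z\in\Zp,\ n=0,1,2,\dotsc).
\end{equation}
In particular,
\begin{equation}\label{shift1}
\Gp(z)\,(z)_n=(-1)^n\,\Gp(z+n)\qquad(z\in1+p\Zp,\ 0\le n\le p-1).
\end{equation}
The reflection formula states that
\begin{equation}\label{reflect}
\Gp(z)\Gp(1-z)=(-1)^m\qquad\text{if } z\equiv m \!\!\pmod p,\quad 1\le m\le p.
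\end{equation}
For $a\in1+p\Zp$ the power $a^t$ is a continuous function of $t\in\Zp$. We need the
multiplication formula only in the form
\begin{equation}\label{mult}
\Gp(1+5y)=(5^{p-1})^{5t}\;\Gp(1+y)\prod_{k=1}^4\frac{\Gp(\frac k5+y)}{\Gp(\frac k5)}
\qquad(y=pt,\ t\in\Zp).
\end{equation}
Indeed, if $t$ is a positive integer, then by \eqref{shift} each side is
$(-1)^y\Gp(1)$ times the product of the $5(p-1)t$ integers in $[1,5y]$ prime to
$p$. The general case follows by continuity.

Let $\omega$ be the Teichm\"uller character, so that $\omega(u)\equiv u\pmod p$.
Choose $\pi$ with $\pi^{p-1}=-p$ and $\pi\equiv\zeta-1\pmod{(\zeta-1)^2}$. The
Gross-Koblitz formula \cite{GK} reads
\begin{equation}\label{GK}
g(\bar\omega^{\,m})=-\pi^m\,\Gp\bigl(\tfrac m{p-1}\bigr)\qquad(0\le m\le p-2).
\end{equation}
We restate it so that the exponent need not be reduced modulo $p-1$.

\begin{lemma}\label{lem_GK}
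If $r$ is a positive integer and $y=\frac{pr}{1-p}$, then
\begin{equation*}
(-\pi)^r\,g(\omega^r)=p\;\Gp(1+y)\,(1+y)_r.
\end{equation*}
\end{lemma}

\begin{proof}
For $r\le p-1$, the right side is $(-1)^rp\,\Gp\bigl(\frac{p-1-r}{p-1}\bigr)$ by
\eqref{shift1}, and the claim is \eqref{GK} with $m=p-1-r$. Now replace $r$ by
$r+p-1$, and hence $y$ by $y-p$. The left side is multiplied by $-p$. So is the
right side, because $y=p(y+r)$ and \eqref{shift1} give
\begin{equation*}
\Gp(1+y-p)\,(1+y-p)_{r+p-1}=\Gp(y)\,(y)_r=-p\,\Gp(1+y)\,(1+y)_r.
\end{equation*}
Here we also used $\Gp(1+y)=-\Gp(y)$, which holds because $y\in p\Zp$.
\end{proof}

Our last lemma supplies the only approximation to $\Gp$ that we need. For
$0\le j\le p-1$ put $D_j(x):=D(x)/(x-j)$. This polynomial takes unit values on
$j+p\Zp$.

\begin{lemma}\label{lem_weight}
For each $0\le j\le p-1$ there is a constant $w_j\in1+p^2\Zp$ such that, for all
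$x\in j+p\Zp$,
\begin{equation*}
D_j(x)\,D_j((1-p)x)\prod_{k=1}^4\frac{\Gp(1+x-\frac{kp}5)}{\Gp(1+x)}
\equiv w_j\pmod{p^3}.
\end{equation*}
\end{lemma}

\begin{proof}
The polynomial $-D_j(j+y)$ reduces to $1-y^{p-1}$ modulo $p$, so its coefficients
of $y$ and $y^2$ are divisible by $p$. Hence there are $a\in1+p\Zp$ and $e\in\Zp$
with
\begin{equation}\label{Dj}
-D_j(j+pt)\equiv a\,(1+ep^2t)\pmod{p^3}\qquad(t\in\Zp).
\end{equation}
Write $x=j+pt$. For a positive integer $n$, \eqref{shift} and \eqref{Dj} give
\begin{equation*}
\frac{\Gp(1+x)}{\Gp(1+x-np)}=\prod_{i=0}^{n-1}\bigl(-D_j(x-ip)\bigr)
\equiv a^n\Bigl(1+ep^2\bigl(nt-\tfrac{n(n-1)}2\bigr)\Bigr)\pmod{p^3}.
\end{equation*}
By continuity the outer terms are congruent for every $n\in\Zp$. Multiplying over
$n=\frac15,\frac25,\frac35,\frac45$, whose sum is $2$, we obtain
\begin{equation*}
\prod_{k=1}^4\frac{\Gp(1+x)}{\Gp(1+x-\frac{kp}5)}
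\equiv a^2\bigl(1+ep^2(2t+\tfrac25)\bigr)\pmod{p^3}.
\end{equation*}
On the other hand $(1-p)x=j+p(t-x)$ and $x\equiv j\pmod p$, so \eqref{Dj} gives
\begin{equation*}
D_j(x)\,D_j((1-p)x)\equiv a^2\bigl(1+ep^2(2t-j)\bigr)\pmod{p^3}.
\end{equation*}
Dividing proves the lemma with $w_j=1-ep^2(j+\frac25)$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm_count}]
Equation \eqref{quintic} has $1+(p-1)N_p$ solutions in $\Fp^5$. Counting them with
the additive character $\theta$ gives
\begin{equation}\label{NS}
N_p=p^3+p^2+p+1+\frac S{p(p-1)},
\end{equation}
where
\begin{equation*}
S:=\sum_{y\in\Fp^*}\sum_{x\in\Fp^5}\theta(-5yx_1\dotsm x_5)\prod_{i=1}^5\theta(yx_i^5).
\end{equation*}
Put $g^*(\eps):=-p$, and $g^*(\chi):=g(\chi)$ for $\chi\ne\eps$. By \eqref{inversion},
\begin{equation*}
\theta(u)=1+\frac1{p-1}\sum_\chi g^*(\bar\chi)\chi(u)
\end{equation*}
for every $u\in\Fp$, including $u=0$. Insert this for the first factor in $S$. The
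sums over the $x_i$ then separate, and by \eqref{inversion} and orthogonality they are
\begin{equation*}
\sum_{x\in\Fp}\chi(x)\theta(yx^5)=\sum_{\rho^5=\chi}g(\rho)\bar\rho(y),
\qquad
\sum_{x\in\Fp}\theta(yx^5)=\sum_{\rho^5=\eps,\ \rho\ne\eps}g(\rho)\bar\rho(y).
\end{equation*}
Summing over $y$ leaves the tuples $(\rho_1,\dotsc,\rho_5)$ for which
$\rho_1^5,\dotsc,\rho_5^5$ and $\rho_1\dotsm\rho_5$ all equal one character $\chi$.
The product $\prod_ig(\rho_i)$ has coefficient $g^*(\bar\chi)\chi(-5)$, plus a
further $p-1$ if $\chi=\eps$ and no $\rho_i$ is trivial. In every case the total
coefficient is $p^\nu g(\bar\chi)\chi(-5)$, where $\nu=1$ if some $\rho_i$ is
trivial and $\nu=0$ otherwise.

These tuples are, each exactly once, the tuples $(\rho\psi_1,\dotsc,\rho\psi_5)$
with $\rho$ arbitrary and $\boldsymbol\psi=(\psi_1,\dotsc,\psi_5)$ in
\begin{equation*}
W:=\{\boldsymbol\psi\in\Psi^5:\ \psi_5=\eps,\ \psi_1\dotsm\psi_5=\eps\}.
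\end{equation*}
Thus $S=\sum_{\boldsymbol\psi\in W}S_{\boldsymbol\psi}$, where
\begin{equation*}
S_{\boldsymbol\psi}:=\sum_\rho p^\nu\,g(\bar\rho^5)\,\rho^5(-5)\prod_{i=1}^5g(\rho\psi_i).
\end{equation*}
By \eqref{def_H}, the tuple $(\eps,\dotsc,\eps)$ contributes $-p(p-1)H(p)$. It is the
only element of $W$ unless $p\equiv1\pmod5$.

Suppose then that $p\equiv1\pmod5$. Let $\boldsymbol\psi$ be one of the other $124$
elements of $W$, and let $d$ be the number of its distinct entries. We have $d\ne2$,
since $A^mB^{5-m}=\eps$ with $A,B\in\Psi$ and $0<m<5$ implies $A=B$. We also have
$d\ne4$, since the product of all elements of $\Psi$ is $\eps$, so that the repeated
entry would equal the missing one. There are $4!=24$ tuples with $d=5$, and so there
are $100$ with $d=3$. By \eqref{HD},
\begin{equation*}
S_{\boldsymbol\psi}=\sum_\rho p^{\nu-2}\rho(-1)
\prod_{\psi\in\Psi}g(\bar{\rho\psi})\prod_{i=1}^5g(\rho\psi_i).
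\end{equation*}
For each distinct entry $\psi$, pair one factor $g(\rho\psi)$ with
$g(\bar{\rho\psi})$. By \eqref{norm} the pair gives $\rho(-1)p$, except when
$\rho\psi=\eps$. In that case it gives $1=\rho(-1)$, and $p^\nu$ supplies the
missing $p$. So the summand is $\rho(-1)^{d+1}p^{d-2}=p^{d-2}$ times the unpaired
Gauss sums.

If $d=5$, nothing is unpaired and $S_{\boldsymbol\psi}=p^3(p-1)$. If $d=3$, let
$A_1,A_2$ be the two unpaired entries and let $B_1,B_2$ be the two elements of $\Psi$
that do not occur in $\boldsymbol\psi$. Then $A_1A_2=B_1B_2$, and Lemma
\ref{lem_four} gives $S_{\boldsymbol\psi}=-p^2(p-1)$.

For every $p\ge7$, therefore, \eqref{NS} becomes
\begin{equation*}
N_p=p^3+p^2+p+1+\delta\,(24p^2-100p)-H(p),
\end{equation*}
and comparison with Theorem \ref{thm_Schoen} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cong}]
For $1\le k\le4$ put
\begin{equation*}
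b_k:=\bigl\lfloor\tfrac{kp}5\bigr\rfloor,\qquad
\beta_k:=1-\tfrac{kp}5,\qquad \alpha_k:=\beta_k+b_k.
\end{equation*}
The $\alpha_k$ are $\frac15,\frac25,\frac35,\frac45$ in some order, with
$\alpha_k+\alpha_{5-k}=1$. Also $1\le b_k\le p-1$ and $\sum_kb_k=2p-2$. As
$\alpha_k\equiv b_k+1\pmod p$, formula \eqref{reflect} gives
\begin{equation*}
s:=\prod_{k=1}^4\Gp(\tfrac k5)=(-1)^{b_1+b_2}=\leg,
\end{equation*}
where the last equality is checked on the four classes of $p$ modulo $10$. Define
\begin{equation*}
P(x):=\prod_{k=1}^4(x+\beta_k)_{b_k}
\qquad\text{and}\qquad
U(x):=s\,P(x)\prod_{k=1}^4\frac{\Gp(x+\beta_k)}{\Gp(1+x)}.
\end{equation*}
Then $P\in\Zp[x]$ is monic of degree $2p-2$, and $U$ maps $\Zp$ to $\Zp$.

We first prove \eqref{two_sums}. Let $0\le j\le p-1$ and $y\in p\Zp$. By
\eqref{shift1},
\begin{equation*}
(-1)^{j}\,\Gp(\beta_k+y+j)\,(\beta_k+y+j)_{b_k}
=(-1)^{b_k}\,\Gp(\alpha_k+y)\,(\alpha_k+y)_j,
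\end{equation*}
since both sides equal $\Gp(\beta_k+y)(\beta_k+y)_{b_k+j}$. Also
$(-1)^j\Gp(1+y+j)=\Gp(1+y)(1+y)_j$. Divide, and multiply over $k$. Since
$\sum_kb_k$ is even and $s=1/s$, the result is
\begin{equation}\label{U_local}
U(j+y)=\prod_{k=1}^4
\frac{\Gp(\frac k5+y)\,(\frac k5+y)_j}{\Gp(\frac k5)\,\Gp(1+y)\,(1+y)_j}.
\end{equation}
Taking $y=0$ shows that $U(j)$ is the $j$-th term of $F(p)$.

Next put $x_j:=\frac j{1-p}$ and take $y=px_j$, so that $j+y=x_j$. Since
$5^{p-1}=\lambda^{p-1}$ with $\lambda:=5/\omega(5)\in1+p\Zp$, the power of $5$ in
\eqref{mult} is $\lambda^{-5j}$. Moreover
$(1+5y)_{5j}=5^{5j}\prod_{k=1}^5(\frac k5+y)_j$. For $1\le j\le p-2$ we apply Lemma
\ref{lem_GK} with $r=5j$ and $r=j$, and then \eqref{mult} and \eqref{U_local}, to get
\begin{equation*}
p^4\,\frac{g(\omega^{5j})}{g(\omega^j)^5}
=\frac{\Gp(1+5y)\,(1+5y)_{5j}}{\Gp(1+y)^5\,(1+y)_j^5}
=\omega(5)^{5j}\,U(x_j).
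\end{equation*}
By \eqref{norm}, this says that
$U(x_j)=\frac1p\,g(\chi)^5g(\bar\chi^5)\chi^5(-5)$ for $\chi=\bar\omega^{\,j}$.
At the two ends we have $U(x_0)=1$ and $U(x_{p-1})=U(-1)\equiv0\pmod{p^4}$, the
latter because $P(-1)$ contains the four factors $-\frac{kp}5$. This proves
\eqref{two_sums}.

We now compare the two sums, using the rational function $R$ of \eqref{def_R}. Its
numerator has degree $2p-1$ and leading coefficient $p$. Its denominator has degree
$2p$ and leading coefficient $(1-p)^p$. The residues at its finite poles therefore
add up to $p/(1-p)^p$. For each $0\le j\le p-1$ we can write
\begin{equation*}
R(x)=V_j(x)\left(\frac1{(1-p)x-j}-\frac1{x-j}\right),
\qquad V_j(x):=\frac{P(x)}{D_j(x)\,D_j((1-p)x)}.
\end{equation*}
Here $V_j$ is a quotient of polynomials over $\Zp$ whose denominator takes unit
values on $j+p\Zp$. So the residues of $R$ at points of $j+p\Zp$ add up to
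\begin{equation*}
\Delta_j:=\frac{V_j(x_j)}{1-p}-V_j(j).
\end{equation*}
This holds for $j=0$ as well, where $x_j$ and $j$ coincide. All finite poles of $R$
lie in $\Zp$, and $(1-p)^p\equiv1\pmod{p^2}$. Hence
\begin{equation}\label{residues}
\sum_{j=0}^{p-1}\Delta_j=\frac p{(1-p)^p}\equiv p\pmod{p^3}.
\end{equation}

By Lemma \ref{lem_weight}, $U(x)\equiv s\,w_jV_j(x)\pmod{p^3}$ for $x\in j+p\Zp$.
Since $x_j\equiv j\pmod p$ we have $\Delta_j\equiv0\pmod p$, while
$w_j\equiv1\pmod{p^2}$. It follows that
\begin{equation}\label{termwise}
\frac{U(x_j)}{1-p}-U(j)\equiv s\,w_j\Delta_j\equiv s\,\Delta_j\pmod{p^3}.
\end{equation}
Summing over $j$ and using \eqref{two_sums} and \eqref{residues}, we conclude that
$H(p)-F(p)\equiv sp\pmod{p^3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $p\ge7$, eliminate $H(p)$ between Theorems \ref{thm_count} and \ref{thm_cong}.
For the two remaining primes, \eqref{form} gives $c(2)=1$ and $c(3)=7$, while
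\begin{equation*}
F(2)=1+\frac{24}{5^4}\equiv1\pmod8,\qquad
F(3)=1+\frac{24}{5^4}+\frac{81\cdot56}{5^8}\equiv7\pmod{27}.
\end{equation*}
The second congruence holds because $5^4\equiv4\pmod{27}$.
\end{proof}

\section{Remark}

The residue argument makes little use of the denominator $5$. Take any four
parameters $\alpha_k\in\Zp$ with $\alpha_k+\alpha_{5-k}=1$, and write
$\alpha_k=\beta_k+b_k$ with $\beta_k=1-n_kp$, $n_k\in\Zp$ and $b_k$ an integer in
$[0,p-1]$. Then $\sum_kb_k=2p-2$ and $\sum_kn_k=2$. The first relation is all that
\eqref{residues} requires. The second is all that Lemma \ref{lem_weight} requires
when $\frac k5$ is replaced by $n_k$, as only the value of $w_j$ changes. Thus
\eqref{residues} and \eqref{termwise} hold, with $s=\prod_k\Gp(\alpha_k)$, for the
parameters of all fourteen threefolds. For the relation between the corresponding
character sums and modular forms in the other thirteen cases we refer to \cite{LTYZ}.

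\end{document}
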